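\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
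\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\e}{\textup{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\phi}{\varphi}

\title[Strong approximation for ternary quadratic forms]{An elementary proof of quantitative strong approximation for ternary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-degenerate integral ternary quadratic form, $m_0$ a non-zero integer and $p_0$ a prime. Huang used the $\delta$-method to count the $\BZ[\frac1{p_0}]$-points of the quadric $(F=m_0)$ that satisfy given local conditions. We give a short proof of his two theorems, based on the lines in the quadric and free of exponential sums. We then show that the secondary terms can be taken to depend at most on the parity of the exponent of $p_0$, with a power-saving error term.
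\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-degenerate integral quadratic form in three variables, of determinant $\Delta_F$. Fix $m_0\in\BZ_{\neq0}$ and let $V$ be the affine quadric $(F=m_0)$. An integral solution of $F(\bx)=m_0N$ gives a point $\bx/\sqrt N$ of $V(\BR)$, and Linnik's problem asks how these points are distributed as $N$ grows.

Following Huang \cite{HuangII}, we fix a prime $p_0$, a modulus $L$ prime to $p_0$, a vector $\blambda\in\BZ^3$ with $F(\blambda)\equiv m_0\bmod L$, and a smooth compactly supported function $w:\BR^3\to\BR$. For $h\geqslant1$ we put
$$n:=p_0^h,\qquad N:=n^2,$$
and we study
\begin{equation}\label{eq:count}
\Gamma_w(N):=\sum_{\substack{\bx\in\BZ^3,\ F(\bx)=m_0N\\ \bx\equiv n\blambda\bmod L}}w\left(\frac{\bx}{\sqrt N}\right)
=\sum_{\substack{\bx\in V(\BQ)\\ n(\bx-\blambda)\in L\BZ^3}}w(\bx).
\end{equation}
The growth of this sum quantifies strong approximation for $V$ off the place $p_0$.

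\subsection{Main results on $\BZ[\frac1{p_0}]$-points}
The singular integral is
$$\CI(w):=\int_\BR\int_{\BR^3}w(\bx)\,\e\big(\theta(F(\bx)-m_0)\big)\dd\bx\dd\theta.$$
The local densities at $p\ne p_0$ and at $p_0$ are
\begin{align*}
\sigma_p&:=\lim_{k\to\infty}p^{-2k}\,\#\{\bx\bmod p^k:F(\bx)\equiv m_0\bmod p^k,\ \bx\equiv\blambda\bmod p^{\ord_pL}\},\\
\sigma_{p_0}&:=\lim_{k\to\infty}p_0^{-2k}\,\#\{\bx\bmod p_0^k:F(\bx)\equiv0\bmod p_0^k\}.
\end{align*}
Let $\psi_0$ be the character $\left(\frac{-m_0\Delta_F}{\cdot}\right)$ if $-m_0\Delta_F\neq\square$, and the constant function $1$ otherwise. The modified singular series is
$$\fS:=\prod_p\left(1-\frac{\psi_0(p)}p\right)\sigma_p.$$
It converges absolutely, since $\sigma_p=1+\psi_0(p)/p$ for almost all $p$. The next two statements are \cite[Theorems 1.1 and 1.2]{HuangII}. We prove them for every $A>0$.

\begin{theorem}\label{thm:sq}
If $-m_0\Delta_F=\square$, then there are numbers $a_h=O(1)$ such that
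$$\Gamma_w(N)=\CI(w)\fS\sqrt N\log\sqrt N+a_h\sqrt N+O\left(\frac{\sqrt N}{(\log N)^A}\right).$$
\end{theorem}

\begin{theorem}\label{thm:nonsq}
If $-m_0\Delta_F\neq\square$, then there are numbers $b_h=O(1)$ such that
$$\Gamma_w(N)=\big(\CI(w)\fS+b_h\big)\sqrt N+O\left(\frac{\sqrt N}{(\log N)^A}\right).$$
\end{theorem}

These statements ask only that $a_h$ and $b_h$ be bounded, so they are equivalent to estimates with remainder $O(\sqrt N)$. The proof in \cite{HuangII} gives more, since it produces particular sequences $a_h,b_h$, as series of character sums and oscillatory integrals. Their behaviour in $h$ is left open there. So that nothing is lost by the simpler approach, we also prove the following sharper result.

\begin{theorem}\label{thm:sharp}
One can take $a_h$ independent of $h$, and $b_h$ depending only on the parity of $h$. With these choices, the error terms in Theorems \ref{thm:sq} and \ref{thm:nonsq} are $O_\varepsilon(N^{\frac38+\varepsilon})$.
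\end{theorem}

Any other admissible sequences agree with ours up to $O(h^{-A})$. We do not rederive the series of \cite{HuangII}, nor do we discuss the Brauer--Manin interpretation of $b_h$ proposed there.

\subsection{Methods of proof and comments}
The argument of \cite{HuangII} applies Heath-Brown's $\delta$-method \cite{HB} in three variables. It needs the estimates of \cite{HuangI} for sums of Sali\'e sums, Burgess's bound, and a refined stationary phase analysis. We use instead the rational lines on $V$.

When $-m_0\Delta_F\ne\square$ there are none. Two points which are close in $V(\BR)$ and have nearly the same $p_0$-adic direction would span one, so Theorem \ref{thm:nonsq} follows from the pigeonhole principle. When $-m_0\Delta_F=\square$, each rational point lies on two rational lines, and we count it on the one of smaller height. The points on a line form arithmetic progressions, and the sum over the lines gives the logarithm in Theorem \ref{thm:sq}. Apart from calculus, these two proofs use only Hensel's lemma and the Hasse--Minkowski theorem.

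Theorem \ref{thm:sharp} needs two classical inputs in addition: Weil's bound for Kloosterman sums, and the asymptotic formula for quadratic forms in \emph{four} variables. No result of \cite{HuangI,HuangII} is used.

Several of the ideas are old. Sorting vectors by isotropic lines modulo $p_0^k$ underlies Kneser's neighbour construction \cite{Kneser}. In the square case we reach the equation $r_1s_1+r_2s_2=d$ of the additive divisor problem. We treat it by the hyperbola method, as Ingham \cite{Ingham} did, and then by Kloosterman sums, as Estermann \cite{Estermann} did; see \cite{GG} for recent work with smooth weights. The parametrisation in \S\ref{se:four} extends the classical one for Pythagorean quadruples.

Among earlier results, the closest in the square case are those of Baier (see \cite{Baier} and the earlier papers discussed in its \S1.2). He treats $x_1^2+x_2^2-x_3^2=n^2$ for general $n$, with a weight on $x_3$, by both elementary and spectral methods, and obtains secondary terms. In the non-square case, related equidistribution results have been obtained from mixing \cite{BO} and, for definite forms, from modular forms \cite{DSP,BG}.

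\subsection{Plan of the article}
In \S\ref{se:local} we express the local densities as volumes. Theorems \ref{thm:sq} and \ref{thm:nonsq} are proved in \S\ref{se:counting}. Only Theorem \ref{thm:sharp} requires \S\ref{se:secondary}.

\subsection{Notation}
We write $\e(t)=\exp(2\pi it)$. The letter $p$ denotes a prime and $v$ a place of $\BQ$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the largest $p$-adic absolute value of an entry. For a column vector $\br=(r_1,r_2)$ we put $\br^\perp=(-r_2,r_1)$. A sum $\sum^*_{\br}$ runs over the primitive vectors of $\BZ^2$. Implied constants may depend on $F,m_0,p_0,L,\blambda,w$ and $\varepsilon$, but not on $h$.

\section{Preparing the local densities}\label{se:local}

For a non-degenerate integral quadratic form $Q$ in $\nu\geqslant3$ variables and $t\in\BZ$, let
$$\sigma_p(Q,t):=\lim_{k\to\infty}p^{-k(\nu-1)}\,\#\{\bx\bmod p^k:Q(\bx)\equiv t\bmod p^k\}.$$

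\begin{lemma}\label{le:hensel}
Fix $Q$ and $p$. The congruence $Q(\bx)\equiv t\bmod p^k$ has $O(p^{k(\nu-1)})$ solutions with $p\nmid\bx$. Moreover
$$\sigma_p(Q,t)=\sigma_p(Q,0)+O\big(|t|_p^{\nu/2-1}\big).$$
\end{lemma}

\begin{proof}
We have $\|\nabla Q(\bx)\|_p\gg1$ when $p\nmid\bx$. By Hensel's lemma there is $k_0$ such that, for $k\geqslant k_0$, the number of solutions with $p\nmid\bx$ is $p^{k(\nu-1)}\sigma^*(t)$, where $\sigma^*(t)$ depends only on $t\bmod p^{k_0}$. Sorting all solutions by the power of $p$ dividing $\bx$ gives
$$\sigma_p(Q,t)=\sum_{i\geqslant0,\ p^{2i}\mid t}p^{-i(\nu-2)}\sigma^*(t/p^{2i}).$$
(When $t=0$, the $O(p^{k\nu/2})$ vectors divisible by some $p^i$ with $2i>k-k_0$ are negligible in the limit.) The terms with $2i\leqslant\ord_pt-k_0$ are the same for $t$ and for $0$. The others contribute $O(|t|_p^{\nu/2-1})$.
\end{proof}

Let $\omega$ be the Leray form on $V$, defined by $\omega\wedge\mathrm dF=\mathrm dx_1\wedge\mathrm dx_2\wedge\mathrm dx_3$, and let $\omega_v$ be the associated measure on $V(\BQ_v)$. The second sum in \eqref{eq:count} runs over the rational points lying in all the sets
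$$U_p:=\{\bx\in V(\BQ_p):n(\bx-\blambda)\in L\BZ_p^3\}.$$
The usual description of densities as Leray volumes gives $\CI(w)=\int w\dd\omega_\infty$ and $\sigma_p=\omega_p(U_p)$ for $p\ne p_0$. The map $\bx\mapsto n\bx$ takes $U_{p_0}$ onto the set of $\BZ_{p_0}$-points of $(F=m_0n^2)$, and pulls the Leray form of that quadric back to $n\omega$. Hence, by Lemma \ref{le:hensel},
\begin{equation}\label{eq:p0}
\omega_{p_0}(U_{p_0})=n\,\sigma_{p_0}(F,m_0n^2)=n\,\sigma_{p_0}+O(1).
\end{equation}

We shall also use the following fact. Let $\bx$ be a point of $V$ over $\BQ$ or $\BQ_v$. The restriction of $F$ to the orthogonal complement of $\bx$ has determinant $m_0\Delta_F$ up to squares. So this plane is hyperbolic if $-m_0\Delta_F$ is a square in the field, and is anisotropic otherwise.

\section{Counting $p_0$-integral points}\label{se:counting}

This section establishes the following two estimates.

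\begin{proposition}\label{prop:nonsq}
If $-m_0\Delta_F\neq\square$, then $\Gamma_w(N)\ll n$.
\end{proposition}

\begin{proposition}\label{prop:sq}
If $-m_0\Delta_F=\square$, then $\Gamma_w(N)=\CI(w)\fS\,n\log n+O(n)$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:nonsq}}
Cover the support of $w$ by $O(1)$ cubes, so small that $|F(\by-\bx)|<1$ whenever $\bx,\by$ lie in the same cube. It suffices to show that each cube contains $O(p_0^k)$ points $\bx\in V(\BQ)$ of exact denominator $p_0^k$, and to sum over $0\leqslant k\leqslant h$. The case $k=0$ is clear.

For $k\geqslant1$, the vector $p_0^k\bx$ is a zero of $F$ modulo $p_0^k$ which is not divisible by $p_0$. By Lemma \ref{le:hensel} there are $O(p_0^{2k})$ such zeros. The group $(\BZ/p_0^k\BZ)^\times$ acts freely on them, so there are $O(p_0^k)$ orbits.

Suppose that $\bx$ and $\by$ lie in the same cube and give the same orbit. Then $\by-a\bx\in\BZ^3$ for some integer $a$ prime to $p_0$. Since $F(\bx)=F(\by)=m_0$, we have
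$$aF(\by-\bx)=F(\by-a\bx)-m_0(1-a)^2\in\BZ.$$
As $F(\by-\bx)$ lies in $\BZ[\frac1{p_0}]$, it is an integer, and so it is zero. It follows that $\by-\bx$ is isotropic and orthogonal to $\bx$. The orthogonal complement of $\bx$ is anisotropic, so $\by=\bx$.\qed

\subsection{Preliminary manipulation in the square case}
For the rest of this section, $-m_0\Delta_F=\square$.

Suppose first that $V(\BQ)=\varnothing$. Then $F$ is anisotropic over $\BQ$, and hence over some $\BQ_v$. By the last paragraph of \S\ref{se:local} we have $V(\BQ_v)=\varnothing$. Thus $\CI(w)\fS=0$ (if $v=p_0$, let $h\to\infty$ in \eqref{eq:p0}). Since also $\Gamma_w(N)=0$, there is nothing to prove.

We may therefore choose rational linear coordinates in which $F=m_0(z_0^2+4z_1z_2)$. Put
$$E=E(\bx):=\begin{pmatrix}\frac12(1+z_0)&z_1\\ z_2&\frac12(1-z_0)\end{pmatrix},\qquad\text{so that}\quad F(\bx)-m_0=-4m_0\det E.$$
We use this to identify $V$ with the variety of matrices of trace $1$ and rank $1$. A rational point of $V$ has the form
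$$E=\frac{\br\bs^\tp}d,\qquad \br,\bs\in\BZ^2\text{ primitive},\qquad d=\br\cdot\bs>0.$$
The pair $(\br,\bs)$ is unique up to a common sign, and $d$ is the denominator of $E$.

An affine function on the matrices of trace $1$ extends to a linear function on all matrices. So we can fix $D\in\BN$ such that $DE(\bx)$ has integer coefficients as a polynomial in $\bx$, and such that $D(\bx-\blambda)=P(E)$ for a linear map $P:M_2(\BZ)\to\BZ^3$. The condition $n(\bx-\blambda)\in L\BZ^3$ then becomes
\begin{equation}\label{eq:cong}
d\mid Dn,\qquad uP(\br\bs^\tp)\equiv\bzero\bmod D^2L,\qquad\text{where }u:=Dn/d.
\end{equation}
Let $M:=p_0D^2L$. Let $\Phi_u(\br,\bs)$ be $1$ if the congruence in \eqref{eq:cong} holds and no prime factor of $M$ divides $\br$ or $\bs$, and let it be $0$ otherwise. This function has period $M$. Every prime factor of $d$ divides $M$, so the conditions $\br\cdot\bs=d$ and $\Phi_u(\br,\bs)=1$ force $\br$ and $\bs$ to be primitive.

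Fix a smooth function $\rho:(0,\infty)\to[0,1]$ with $\rho(t)+\rho(1/t)=1$ and $\rho(t)=0$ for $t\geqslant2$. Inserting the weights $\rho(|\br|/|\bs|)$ and $\rho(|\bs|/|\br|)$ splits $\Gamma_w(N)$ as $\Gamma^++\Gamma^-$. Exchanging the coordinates $z_1,z_2$ exchanges $\br$ and $\bs$, so it is enough to treat $\Gamma^+$.

With $\by=\br/\sqrt d$ and $\tau=\bs\cdot\br^\perp/d$ we have $\bs=d(\br+\tau\br^\perp)/|\br|^2$. The weight $w(E)\rho(|\br|/|\bs|)$ is therefore equal to
$$g(\by,\tau):=w\left(\frac{\by(\by+\tau\by^\perp)^\tp}{|\by|^2}\right)\rho\left(\frac{|\by|^2}{\sqrt{1+\tau^2}}\right).$$
The function $g$ is smooth on $(\BR^2\setminus\{\bzero\})\times\BR$. It has bounded support, because the matrix inside $w$ has Euclidean norm $\sqrt{1+\tau^2}$. For $|\by|^2\leqslant\frac12$ it depends only on $\tau$ and the direction of $\by$. We have shown that
\begin{equation}\label{eq:plus}
\Gamma^+=\frac12\sum_{d\mid Dn}\ \sideset{}{^*}\sum_{\br}\ \sum_{\substack{\bs\in\BZ^2\\ \br\cdot\bs=d}}\Phi_u(\br,\bs)\,g\left(\frac\br{\sqrt d},\frac{\bs\cdot\br^\perp}d\right).
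\end{equation}

\subsection{Contribution from one line}
Fix $d$ and $\br$, and choose $\bs_0\in\BZ^2$ with $\br\cdot\bs_0=1$. The innermost sum in \eqref{eq:plus} runs over $\bs=d\bs_0+j\br^\perp$ with $j\in\BZ$. Since $\bs_0,\br^\perp$ is a basis of $\BZ^2$, the classes $j\bmod M$ correspond bijectively to the solutions of $\br\cdot\bs\equiv d\bmod M$.

In each class, $\tau$ runs through an arithmetic progression of difference $\delta=M|\br|^2/d$. The sum of $g$ over this progression is $\delta^{-1}\int g\dd\tau+O(1)$, as $g$ has uniformly bounded variation in $\tau$. Hence the innermost sum equals
\begin{equation}\label{eq:line}
\frac d{|\br|^2}\,\phi_d(\br)\,G\left(\frac\br{\sqrt d}\right)+\CE_d(\br),
\end{equation}
where
$$G(\by):=\int_\BR g(\by,\tau)\dd\tau,\qquad \phi_d(\br):=\frac1M\sum_{\substack{\bs\bmod M\\ \br\cdot\bs\equiv d\bmod M}}\Phi_u(\br,\bs).$$
The remainder $\CE_d(\br)$ is $O(1)$, and it vanishes unless $|\br|\ll\sqrt d$. Therefore
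\begin{equation}\label{eq:trivial}
\sum_{d\mid Dn}\sideset{}{^*}\sum_{\br}|\CE_d(\br)|\ll\sum_{d\mid Dn}d\ll n.
\end{equation}

\subsection{Summation over the lines}
The function $\phi_d$ on $\BZ^2$ has period $M$, vanishes when $\br$ has a factor in common with $M$, and takes values in $\{0,\frac1M,\dots,1\}$. In particular only finitely many functions $\phi=\phi_d$ occur as $d$ and $h$ vary. Put
$$\langle\phi\rangle:=\prod_{p\nmid M}\left(1-\frac1{p^2}\right)\cdot\frac1{M^2}\sum_{\br\bmod M}\phi(\br),\qquad
J:=\frac12\int_0^{2\pi}G\left(\tfrac12\cos\theta,\tfrac12\sin\theta\right)\dd\theta.$$

\begin{lemma}\label{le:log}
For each such $\phi$ there is a constant $c(\phi)$ such that, for $R\geqslant1$,
$$S(R):=\frac12\sideset{}{^*}\sum_{\br}\frac{\phi(\br)}{|\br|^2}\,G\left(\frac\br R\right)=J\langle\phi\rangle\log R+c(\phi)+O\left(\frac{\log2R}R\right).$$
\end{lemma}

\begin{proof}
The function $H(\by):=-|\by|^{-2}\,\by\cdot\nabla G(\by)$ is smooth and supported in a compact annulus. In polar coordinates we find $\int_{\BR^2}H=2J$. By M\"obius inversion and comparison with the integral,
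\begin{align*}
2R^3S'(R)=\sideset{}{^*}\sum_{\br}\phi(\br)H\left(\frac\br R\right)
&=\sum_{\substack{l\ll R\\ (l,M)=1}}\mu(l)\left(\frac{2JR^2}{l^2M^2}\sum_{\br\bmod M}\phi(\br)+O\left(\frac Rl\right)\right)\\
&=2J\langle\phi\rangle R^2+O(R\log2R).
\end{align*}
Now divide by $2R^3$ and integrate.
\end{proof}

\subsection{The leading constant}

\begin{lemma}\label{le:const}
We have $J\sum_{d\mid Dn}d\,\langle\phi_d\rangle=\CI(w)\fS\,n+O(1)$.
\end{lemma}

\begin{proof}
For a compactly supported continuous function $f$ on $V(\BQ_v)$ and a non-zero $\br\in\BQ_v^2$, define the line integral
$$\CR f(\br):=\int_{\BQ_v}f\big(\br(\bs_0+t\br^\perp)^\tp\big)\dd t,\qquad\text{where }\br\cdot\bs_0=1.$$
It does not depend on $\bs_0$, and $\CR f(a\br)=|a|_v^{-2}\CR f(\br)$. Taking $\br=(1,\xi)$ and $\bs_0=(1,0)$ gives coordinates $(\xi,t)$ on the complement of a line in $V$, with $z_0=1-2\xi t$ and $z_1=t$. The form $\omega$ is a rational multiple of $\mathrm dz_0\wedge\mathrm dz_1/z_1$, so $\omega=\kappa\,\mathrm d\xi\wedge\mathrm dt$ for some $\kappa\in\BQ^\times$. Thus
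\begin{equation}\label{eq:fubini}
\int_{\BQ_v}\CR f(1,\xi)\dd\xi=|\kappa|_v^{-1}\int f\dd\omega_v.
\end{equation}

At the real place, $G(\br/2)=\CR w(\br)$ for every unit vector $\br$. The substitution $\xi=\tan\theta$ in \eqref{eq:fubini} gives $J=|\kappa|_\infty^{-1}\CI(w)$. At a prime $p$ we write $\br=a(1,\xi)$, so that $\mathrm d\br=|a|_p\dd a\dd\xi$. For given $\xi$, the condition $\|\br\|_p=1$ fixes $|a|_p$, and we obtain
\begin{equation}\label{eq:padic}
\int_{\|\br\|_p=1}\CR f(\br)\dd\br=\left(1-\frac1p\right)|\kappa|_p^{-1}\int f\dd\omega_p.
\end{equation}

Let $f_{p,d}$ be the indicator function of $\{E\in U_p:\|E\|_p=|d|_p^{-1}\}$. Suppose that $\|\br\|_p=1$ and take $\bs_0\in\BZ_p^2$. The point with parameter $t=j/d$ is $\br\bs^\tp/d$, where $\bs=d\bs_0+j\br^\perp$. It is counted by $f_{p,d}$ exactly when $j\in\BZ_p$, $\|\bs\|_p=1$, and the congruence in \eqref{eq:cong} holds over $\BZ_p$. So $|d|_p\CR f_{p,d}(\br)$ is $1$ if $p\nmid M$. If $p\mid M$, it is the factor of $\phi_d(\br)$ at $p$ given by the Chinese remainder theorem. Hence
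$$d\,\langle\phi_d\rangle=\prod_p\int_{\|\br\|_p=1}\CR f_{p,d}(\br)\dd\br.$$
On $U_p$ we have $1\leqslant\|E\|_p\leqslant|Dn|_p^{-1}$, because $E$ has trace $1$ and $DnE$ is integral. Summing over $d\mid Dn$, and using \eqref{eq:padic} and $\prod_v|\kappa|_v=1$, we get
$$J\sum_{d\mid Dn}d\,\langle\phi_d\rangle=\CI(w)\prod_p\left(1-\frac1p\right)\omega_p(U_p).$$
The lemma now follows from \eqref{eq:p0}.
\end{proof}

\subsection{Completion of the proof of Theorems \ref{thm:sq} and \ref{thm:nonsq}}
Insert \eqref{eq:line} into \eqref{eq:plus} and apply Lemma \ref{le:log} with $R=\sqrt d$. Since $\log d=\log n+\log(D/u)$, Lemma \ref{le:const} gives
\begin{equation}\label{eq:master}
\Gamma^+=\frac12\CI(w)\fS\,n\log n+a_h^+n+\frac12\sum_{d\mid Dn}\sideset{}{^*}\sum_{\br}\CE_d(\br)+O(\sqrt n\log n),
\end{equation}
where
\begin{equation}\label{eq:aplus}
a_h^+:=\sum_{ud=Dn}\frac Du\left(c(\phi_d)+\frac12J\langle\phi_d\rangle\log\frac Du\right)\ll\sum_{u\mid Dn}\frac{\log2u}u\ll1.
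\end{equation}
By \eqref{eq:trivial} we have $\Gamma^+=\frac12\CI(w)\fS\,n\log n+O(n)$. The same holds for $\Gamma^-$, which proves Proposition \ref{prop:sq}.

Theorems \ref{thm:sq} and \ref{thm:nonsq} follow on taking
$$a_h=\frac{\Gamma_w(N)}n-\CI(w)\fS\log n,\qquad b_h=\frac{\Gamma_w(N)}n-\CI(w)\fS,$$
which are bounded by Propositions \ref{prop:sq} and \ref{prop:nonsq} respectively.\qed

\section{Determining the secondary terms}\label{se:secondary}

We now prove Theorem \ref{thm:sharp}. If $V(\BQ)=\varnothing$, it holds with $a_h=0$ and $b_h=-\CI(w)\fS$. So we assume that $V(\BQ)\neq\varnothing$. We write $u\mid Dp_0^\infty$ if $u$ divides $Dp_0^j$ for some $j$.

\subsection{The square case}
We use Weil's bound \cite[Corollary 11.12]{IK} in the form
$$\sum_{\substack{x\bmod q\\ (x,q)=1}}\e\left(\frac{lx+k\overline x}q\right)\ll q^{\frac12+\varepsilon}\gcd(l,k,q)^{\frac12}.$$

\begin{lemma}\label{le:kloos}
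For $d\mid Dn$ we have $\sum^*_{\br}\CE_d(\br)\ll d^{\frac34+\varepsilon}$.
\end{lemma}

\begin{proof}
It is enough to treat one class $(\br,\bs)\equiv(\balpha,\bbeta)\bmod M$ with $\Phi_u(\balpha,\bbeta)=1$ and $\balpha\cdot\bbeta\equiv d\bmod M$. For each primitive $\br\equiv\balpha$, choose $\bs\equiv\bbeta$ with $\br\cdot\bs=d$. This vector is unique modulo $M\br^\perp$. Put $\by=\br/\sqrt d$ and $\delta=M|\by|^2$. By Poisson summation, the class contributes to $\CE_d(\br)$ the amount
$$\sum_{k\ne0}\frac1\delta\,\widehat g\left(\by,\frac k\delta\right)\e\left(\frac{k\,\bs\cdot\br^\perp}{M|\br|^2}\right),\qquad \widehat g(\by,\eta):=\int_\BR g(\by,\tau)\e(-\eta\tau)\dd\tau.$$
We have the identities
$$r_1(\bs\cdot\br^\perp)=|\br|^2s_2-dr_2,\qquad r_2(\bs\cdot\br^\perp)=dr_1-|\br|^2s_1.$$
We use the first in the range $|r_2|\leqslant|r_1|$. The second deals with the range $|r_1|<|r_2|$ in the same way. The $k$-th term becomes
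$$B_k(\by)\,\e\left(\frac{ks_2}{Mr_1}\right),\qquad B_k(\by):=\frac1\delta\,\widehat g\left(\by,\frac k\delta\right)\e\left(-\frac{ky_2}{\delta y_1}\right).$$
Integration by parts shows that $\widehat g$, $\partial_\eta\widehat g$ and $|\by|\nabla_{\by}\widehat g$ are $O(|\eta|^{-3})$. They vanish unless $|\by|\ll1$. So for $|y_2|\leqslant|y_1|$,
\begin{equation}\label{eq:B}
|B_k|+|\partial B_k/\partial y_2|\ll|k|\,|\by|^{-5}\left(|\by|^2/|k|\right)^3\ll k^{-2}.
\end{equation}

Fix $r_1\equiv\alpha_1\bmod M$ and put $q=|r_1|$, where $1\leqslant q\ll\sqrt d$. The pairs $(r_2,s_2)$ that arise are those whose class modulo $Mq$ lies in the set $\CT$ defined by
$$r_2\equiv\alpha_2\bmod M,\qquad s_2\equiv\beta_2\bmod M,\qquad r_2s_2\equiv d-r_1\beta_1\bmod Mq.$$
Indeed, the last condition says that $s_1=(d-r_2s_2)/r_1$ is an integer congruent to $\beta_1$, and $\br$ is then automatically primitive. On $\CT$, the class of $r_2$ determines that of $s_2$.

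Write $q=q_1q_2$ with $(q_1,M)=1$ and $q_2\mid M^\infty$. For $l\in\BZ$, the sum of $\e((lr_2+ks_2)/(Mr_1))$ over $\CT$ factors by the Chinese remainder theorem. The factor modulo $Mq_2$ has at most $q_2$ terms. The factor modulo $q_1$ is a Kloosterman sum, since $(d,q_1)=1$. The whole sum is therefore $O(q_2q_1^{1/2+\varepsilon}|k|^{1/2})$, uniformly in $l$.

By completion of sums, the same bound times $\log 2q$ holds for the sum of $\e(ks_2/(Mr_1))$ over the admissible $r_2$ in any subinterval of $[-q,q]$. Partial summation and \eqref{eq:B} now bound the total by
$$d^\varepsilon\sum_{k\ne0}|k|^{-\frac32}\sum_{q_2\mid M^\infty}q_2\sum_{q_1\ll\sqrt d/q_2}q_1^{\frac12}\ll d^{\frac34+\varepsilon}\sum_{q_2\mid M^\infty}q_2^{-\frac12}\ll d^{\frac34+\varepsilon},$$
as required.
\end{proof}

It remains to examine $a_h^+$. The function $\Phi_u$ is unchanged when $\bs$ is multiplied by a unit modulo $M$. Hence $\phi_d$ depends only on $u$ and $\gcd(d,M)$. For fixed $u\mid Dp_0^\infty$ and $d=Dn/u$, this gcd is independent of $h$ once $n/u$ exceeds a fixed constant. So the terms of \eqref{eq:aplus} are those of a fixed series over $u\mid Dp_0^\infty$, except when $u\gg n$. The $u$-th term is $O(u^{-1}\log2u)$, so the series has a sum $a^+$, and
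$$a_h^+=a^++O(n^{-1}\log n).$$
Let $a^-$ be the corresponding constant for $\Gamma^-$. By \eqref{eq:master} and Lemma \ref{le:kloos},
$$\Gamma_w(N)=\CI(w)\fS\,n\log n+(a^++a^-)n+O(n^{\frac34+\varepsilon}).$$
This proves Theorem \ref{thm:sharp} in the square case.

\subsection{The non-square case}\label{se:four}
We use the following form of Kloosterman's theorem, due to Heath-Brown \cite[Theorem 4]{HB} (see also \cite[Theorem 1.1]{Jones}). Let $Q$ be a non-degenerate integral quadratic form in four variables and let $W\in C_c^\infty(\BR^4\setminus\{\bzero\})$. Then there is a constant $\sigma_\infty(Q,W)$ such that, for $t\in\BN$,
\begin{equation}\label{eq:four}
\sum_{\by\in\BZ^4,\ Q(\by)=t}W\left(\frac\by{\sqrt t}\right)=\sigma_\infty(Q,W)\,t\prod_p\sigma_p(Q,t)+O_{Q,W,\varepsilon}(t^{\frac34+\varepsilon}),
\end{equation}
and the product converges absolutely. We shall write $\Gamma_w(N)$ in terms of such sums. The letters $c,P,D,M$ are defined afresh.

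\smallskip
\emph{Parametrisation.} Let $K=\BQ(\sqrt{-m_0\Delta_F})$. Splitting off a rational point of $V$ gives linear coordinates $(z,\alpha)\in\BQ\times K$ on $\BQ^3$ in which $F=m_0(z^2+c\alpha\overline\alpha)$, with $c\in\BZ_{\ne0}$. For $\by=(\beta,\gamma)\in K^2$ put
$$Q(\by):=\beta\overline\beta+c\gamma\overline\gamma,\qquad P(\by):=(\beta\overline\beta-c\gamma\overline\gamma,\ 2\overline\beta\gamma).$$
We regard $P(\by)$ as a vector of $\BQ^3$ in the original coordinates. The map $P/Q$ is a bijection from $\{[\by]\in\mathbb P^1(K):Q(\by)\ne0\}$ to $V(\BQ)$. Its inverse sends $(z,\alpha)$ to $[1+z:\alpha]$ if $z\ne-1$, and sends $(-1,0)$ to $[0:1]$.

Choose integral ideals $\fa$ representing the ideal classes of $K$, scaled so that $P$ maps $\Lambda_\fa:=\fa\oplus\fa$ into $\BZ^3$. Each point of $\mathbb P^1(K)$ has a representative $\by$ whose coordinates generate one of these ideals, and $\by$ is unique up to $\CO_K^\times$.

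For such a $\by$, the numbers $\beta\overline\beta,\beta\overline\gamma,\gamma\overline\beta,\gamma\overline\gamma$ generate $\fa\overline\fa$. They are also fixed $K$-linear combinations of $Q(\by)$ and the coordinates of $P(\by)$. So $\gcd(P(\by),Q(\by))$ divides a fixed $D\in\BN$. Writing $d=Q(\by)$, which may have either sign, we see that the point $\bx=P(\by)/d$ satisfies $n(\bx-\blambda)\in L\BZ^3$ if and only if
\begin{equation}\label{eq:cong2}
d\mid Dn,\qquad u\big(P(\by)-Q(\by)\blambda\big)\equiv\bzero\bmod DL,\qquad\text{where }u:=Dn/d.
\end{equation}

\smallskip
\emph{The arithmetic conditions.} Let $\Psi_{\fa,u}$ be the indicator function of the $\by\in\Lambda_\fa$ that satisfy the congruence in \eqref{eq:cong2} and lie outside $\fl\Lambda_\fa$ for every prime ideal $\fl\mid Dp_0$. When $Q(\by)\mid Dn$, the latter condition says exactly that the coordinates of $\by$ generate $\fa$, because $\by\in\fl\Lambda_\fa$ implies $\fl\mid Q(\by)$.

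The function $\Psi_{\fa,u}$ depends on $u$ only through $\gcd(u,DL)$. With $M:=p_0DL$, it is a function on $\Lambda_\fa/M\Lambda_\fa$ invariant under $(\BZ/M\BZ)^\times$. An orbit of this group is the set of generators of a cyclic subgroup. By inclusion--exclusion, $\Psi_{\fa,u}$ is therefore a linear combination of indicator functions of lattices between $M\Lambda_\fa$ and $\Lambda_\fa$.

\smallskip
\emph{The weight.} Let $\by',\by''$ be the images of $\by\in K^2\otimes\BR$ under the two embeddings of $K$. If $K$ is imaginary, put $\eta:=1/\#\CO_K^\times$. If $K$ is real, with fundamental unit $\varepsilon_K>1$, choose $\eta_0\in C_c^\infty(\BR)$ with $\sum_{j\in\BZ}\eta_0(t+j)=1$, and put
$$\eta(\by):=\frac12\,\eta_0\left(\frac{\log(|\by'|/|\by''|)}{2\log\varepsilon_K}\right).$$
In both cases $\eta$ sums to $1$ over each $\CO_K^\times$-orbit in $(Q\ne0)$. Setting $W:=\eta\cdot w(P/Q)$, we obtain
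\begin{equation}\label{eq:lift}
\Gamma_w(N)=\sum_\fa\ \sum_{\substack{u,d\in\BZ\\ ud=Dn}}\ \sum_{\substack{\by\in\Lambda_\fa\\ Q(\by)=d}}\Psi_{\fa,u}(\by)W(\by).
\end{equation}
The function $W$ is smooth and homogeneous of degree $0$ on $(Q\ne0)$. On its support,
$$|\by'|\asymp|\by''|,\qquad|\by'||\by''|\ll|P(\by)|+|Q(\by)|\ll|Q(\by)|.$$
So $W$ agrees on $(|Q|=1)$ with a smooth function of compact support that vanishes near the origin.

\smallskip
\emph{Summation.} Write $d=d_0p_0^k$ with $p_0\nmid d_0$, so that $d_0\mid D$. We apply \eqref{eq:four}, with $t=|d|$, to the form $\operatorname{sgn}(d)Q$ on each of the finitely many lattices above. For $p\ne p_0$, the substitution $\by\mapsto p_0\by$ shows that the density at $p$ depends on $k$ only through its parity. By Lemma \ref{le:hensel}, the density at $p_0$ is independent of $k$ up to $O(p_0^{-k})$.

Both $d_0$ and $k-h$ are determined by $u$. The innermost sum in \eqref{eq:lift} is therefore
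$$C(\fa,u,h\bmod2)\,|d|+O(|d|^{\frac34+\varepsilon}),$$
where $C$ takes only finitely many values. Extending the sum over $u$ to all $u\mid Dp_0^\infty$ changes the total by $O(1)$. We conclude that
$$\Gamma_w(N)=n\sum_\fa\sum_{\substack{u\in\BZ\\ u\mid Dp_0^\infty}}\frac D{|u|}\,C(\fa,u,h\bmod2)+O(n^{\frac34+\varepsilon}).$$
The coefficient of $n$ depends only on the parity of $h$. We define $b_h$ by subtracting $\CI(w)\fS$ from it, and Theorem \ref{thm:sharp} follows.\qed

\end{document}
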